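\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Equitable partition of a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\ldots,f_m$ be continuous functions of a subsegment of $[0,1]$ that vanish on degenerate subsegments and may change sign, but never take opposite signs on the same subsegment. We prove, for every $m$, that $[0,1]$ can be cut into consecutive parts with $f_1(I_1)=\dots=f_m(I_m)$. The case of identical functions is a theorem of Avvakumov and Karasev. It follows that the values of one sign-changing function on the parts can be put in any prescribed non-negative proportions. We also show that the proportions may be allowed to depend on the partition if and only if $m$ is a prime power.
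\end{abstract}

\maketitle

\section{Introduction}

A division of a segment among $m$ players is called \emph{equitable} if the values that the players assign to their own parts are all equal. Equitable divisions into subsegments exist when the values are given by non-negative measures \cite{aumann2015,cechlarova2013,cheze2017}. Additivity is not important here. The theorems of Brouwer and Sperner handle arbitrary non-negative continuous functions of a subsegment, see \cite{lopez2007} for one function and \cite{barman2025,bsv2024} for a separate function for every player.

Functions of varying sign are harder. Avvakumov and Karasev \cite{ak2023} proved by equivariant topology that an equitable division still exists, for every $m$, when all the players have the same function. Their theorem has been applied to fair guarantees \cite{bogomolnaia2019} and to indivisible items \cite{dupre2026}. Its method, which comes from \cite{aak2018}, was recently used for balanced allocations \cite{cookson2026}, again for identical players.

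In this paper we show that the players need not be identical. It is enough that they agree on which subsegments are good and which are bad.

Let $\mathcal I$ be the triangle of all subsegments $[u,v]$, $0\le u\le v\le 1$, and let $|I|$ be the length of $I\in\mathcal I$. A \emph{valuation} is a continuous function $f:\mathcal I\to\mathbb R$ that vanishes on the degenerate segments $[u,u]$. A \emph{partition} is a sequence
\[
I_i=[x_{i-1},x_i],\quad i=1,\ldots,m,\qquad 0=x_0\le x_1\le\dots\le x_m=1.
\]

\begin{theorem}
\label{theorem:main}
Let $m$ be any positive integer and let $f_1,\ldots,f_m$ be valuations such that $f_i(I)f_j(I)\ge 0$ for all $i,j$ and all $I\in\mathcal I$. Then there is a partition with
\[
f_1(I_1)=f_2(I_2)=\dots=f_m(I_m).
\]
\end{theorem}

The order of the players along the segment is prescribed here. Already for a single valuation this gives more than an equipartition.

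\begin{corollary}
\label{corollary:proportions}
For every valuation $f$ and every $m$ there is a sign $\epsilon\in\{1,-1\}$ with the following property. For any $\alpha_1,\ldots,\alpha_m\ge0$, not all zero, there are a partition and a number $y\ge 0$ such that
\[
f(I_i)=\epsilon y\alpha_i,\quad i=1,\ldots,m.
\]
\end{corollary}

This is the whole range of proportions that can be guaranteed, since $f(I)=|I|$ rules out $\alpha_i$ of mixed signs. Both statements follow from an alternative in which nothing is assumed about the valuations.

\begin{theorem}
\label{theorem:alternative}
For every continuous $g:\mathcal I\to\mathbb R$ and every $m$ there is a sign $\epsilon\in\{1,-1\}$ such that, for arbitrary valuations $f_1,\ldots,f_m$, some partition satisfies one of the following conditions:
\begin{itemize}
\item[$(a)$] $\epsilon f_1(I_1)=\dots=\epsilon f_m(I_m)>0$;
\item[$(b)$] $f_i(I_i)\,g(I_i)\le 0$ for all $i=1,\ldots,m$.
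\end{itemize}
\end{theorem}

One may think of $g$ as the opinion of a referee. An equitable division exists provided that, in every partition, at least one player strictly agrees with the referee on the sign of her own part. Some assumption on the signs is unavoidable, even if all the players like the whole segment and their order may be chosen freely, see Examples~\ref{example:normalized} and~\ref{example:additive}.

The earlier results sit at two extremes of Theorem~\ref{theorem:alternative}. The case $g=f_1=\dots=f_m$ is the theorem of \cite{ak2023}. The case $g\equiv1$ is due to Bhaskar, Sricharan, and Vaish \cite{bsv2024}, who assume that in every partition some player has a non-degenerate part of non-negative value. (To recover this form, apply the theorem to $f_i(I)+\eta|I|$ and let $\eta\to+0$.) For prime powers $m$ the alternative, apart from the claim about $\epsilon$, can be deduced from the mapping degree theorem of \cite{ak2021}, as we explain in Section~\ref{section:global}. Thus the main new content concerns \emph{distinct sign-changing valuations and a number of parts that is not a prime power}.

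The theorem of \cite{bsv2024} also allows the value of a part to depend on the entire partition, and it is natural to ask whether our results allow this too. We answer this for every $m$. Let $\Delta$ be the simplex of all partitions $x=(x_1,\ldots,x_{m-1})$.

\begin{theorem}
\label{theorem:global}
For $m\ge2$ the following are equivalent.
\begin{itemize}
\item[$(i)$] The number $m$ is a prime power.
\item[$(ii)$] Let $g:\mathcal I\to\mathbb R$ and $F_1,\ldots,F_m:\Delta\to\mathbb R$ be any continuous functions such that $F_i(x)=0$ whenever $I_i(x)$ is degenerate. Then for some $x$ either $F_1(x)=\dots=F_m(x)$, or $F_i(x)\,g(I_i(x))\le0$ for all $i$.
\item[$(iii)$] For any valuation $f$ and any continuous $\alpha_1,\ldots,\alpha_m:\Delta\to(0,\infty)$ there are $x\in\Delta$ and $y\in\mathbb R$ such that $f(I_i(x))=y\alpha_i(x)$ for all $i$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{theorem:alternative} takes from \cite{aak2018,ak2023} the plan of treating the prime factors of $m$ one at a time. The equivariant maps of those papers are not available, because different players cannot be permuted. We replace them by the congruence $B^p+(1-B)^p\equiv1\pmod p$ in a ring of triangular matrices. The congruence is applied only to the signs of $g$, after which the $m$ factors are deformed independently. No topology beyond compactness is involved, so we also obtain an elementary proof of the theorem of \cite{ak2023}.

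The counterexamples in Theorem~\ref{theorem:global} cancel a mapping degree by a combination of binomial coefficients, as in \cite{ak2021}. The additional work is to make all the signs come from one function of a segment and to cancel the degree on every connected component separately.

\section{Reduction to a lemma on deformations}

Suppose that $m$ copies of one valuation are deformed, each in its own way, until all of them become negative. The following lemma says that, for the right choice of the initial sign, at some moment they vanish on the respective parts of a partition.

\begin{lemma}
\label{lemma:deformation}
For every valuation $g$ and every $m$ there is a sign $\epsilon\in\{1,-1\}$ with the following property. Let $\phi_1,\ldots,\phi_m:\mathcal I\times[0,T]\to\mathbb R$ be continuous functions such that
\[
\phi_i(I,0)=\epsilon g(I),\qquad \phi_i(I,T)<0,\qquad \phi_i([u,u],t)\le0
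\]
for all $i,I,u,t$. Then there are $t\in[0,T]$ and a partition with
\[
\phi_1(I_1,t)=\dots=\phi_m(I_m,t)=0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:alternative} assuming Lemma~\ref{lemma:deformation}]
Multiplying $g(I)$ by $|I|$ does not affect condition $(b)$, so we may assume that $g$ is a valuation. Take $\epsilon$ from the lemma, take $T>1+\max_{i,I}|f_i(I)|$, and put
\[
\phi_i(I,t)=
\begin{cases}
\epsilon\bigl((1-t)g(I)+tf_i(I)\bigr), & 0\le t\le1,\\
\epsilon f_i(I)-(t-1), & 1\le t\le T.
\end{cases}
\]
The lemma provides a number $t$ and a partition. If $t>1$ then $(a)$ holds. If $t\le1$ then for every $i$ a convex combination of $g(I_i)$ and $f_i(I_i)$ is zero, which gives $(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} and Corollary~\ref{corollary:proportions}]
For the theorem take $g=f_1+\dots+f_m$. Then $f_ig\ge f_i^2$, so in case $(b)$ all the values $f_i(I_i)$ are zero. In both cases they are equal.

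For the corollary take $g=f$ and the corresponding $\epsilon$, and normalize $\sum\alpha_i=1$. If all $\alpha_i$ are positive, apply Theorem~\ref{theorem:alternative} to $f_i=f/\alpha_i$. Case $(a)$ gives $y>0$ and case $(b)$ gives $y=0$. Since $y\le m\max|f|$, the general case follows by compactness.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:main} is stable under small disagreements. Suppose that, for some $\kappa\ge0$, no segment $I$ has $f_i(I)>\kappa$ and $f_j(I)<-\kappa$. Take $g=\max_i f_i+\min_i f_i$. Then $|f_i(I)|>\kappa$ implies $f_i(I)g(I)>0$. Hence some partition is either equitable or satisfies $|f_i(I_i)|\le\kappa$ for all $i$.
\end{remark}

In \cite{bsv2024} there is an example of three players who like the whole segment and have no equitable division in one particular order. In the next two examples $m\ge3$ is arbitrary and every order fails.

\begin{example}
\label{example:normalized}
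Let $f_1(I)=f_2(I)=|I|(3|I|-2)$ and $f_i(I)=|I|$ for $i\ge3$. Everybody values the whole segment at $1$. The common value $y$ of an equitable division is non-negative because of the third player. If $y>0$ then two parts are longer than $2/3$. If $y=0$ then every part has length $0$ or $2/3$. Neither is possible.
\end{example}

\begin{example}
\label{example:additive}
Additivity does not help. We work on $[0,3]$. Let the first two players have densities $(2,-3,2)$ and $(-10,50,-10)$ on the three unit subsegments, and let the others have the constant density $100m$. All the total values are positive.

The common value of an equitable division satisfies $0\le y\le2$, and the parts of the players $3,\ldots,m$ have total length at most $y/100$. Enlarge the parts of the first two players to segments $J_1,J_2$ that partition $[0,3]$. Then $y/2\le f_i(J_i)\le3y/2$ for $i=1,2$. By symmetry let $J_2=[0,x]$. From $f_2(J_2)\ge0$ we get $x=0$ or $x\ge6/5$. In the first case $y=0$, whereas $f_1(J_1)=1$. In the second case $f_1(J_1)\ge0$ forces $x\ge4/3$, and then $f_2(J_2)\ge20/3>3y/2$.
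\end{example}

We do not know whether there is an example that is both additive and normalized by $f_i([0,1])=1$ for all $i$.

\section{Multiplying triangular matrices one prime at a time}
\label{section:matrices}

Fix a positive integer $N$. In this section and the next one, a \emph{matrix} is an upper triangular integer matrix with rows and columns indexed by $0,\ldots,N$. For $a\le b$ its entry $A(a,b)$ will describe the segment $[a/N,b/N]$. Entries with an index out of range are read as zero.

Let $H$ be the matrix with $H(a,b)=1$ for all $a\le b$. Its inverse $D$ has $D(a,a)=1$, $D(a,a+1)=-1$, and no other non-zero entries. Thus
\begin{equation}
\label{equation:differences}
(DA)(a,b)=A(a,b)-A(a+1,b),\qquad (AD)(a,b)=A(a,b)-A(a,b-1).
\end{equation}
Define a new multiplication by
\[
A*B=ADB.
\]
It makes the matrices an associative ring with unit $H$. For a function $r:\mathbb Z\to\mathbb Z$ with $r(0)=0$, let $r(A)$ be the result of applying $r$ to every entry of $A$.

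\begin{definition}
A \emph{rounded product} of $m$ factors is an operation $\Pi(A_1,\ldots,A_m)$ on matrices built by the following rules. The operation $\Pi(A)=A$ is a rounded product of one factor. If $\Pi'$ and $\Pi''$ are rounded products of $k$ and $l$ factors, then
\[
\Pi'(A_1,\ldots,A_k)*\Pi''(A_{k+1},\ldots,A_{k+l})
\]
is a rounded product of $k+l$ factors. If $\Pi$ is a rounded product and $r(0)=0$, then so is $r(\Pi)$.
\end{definition}

Clearly $\Pi(0,\ldots,0)=0$. The purpose of rounding is to turn a congruence modulo one prime into an identity over $\mathbb Z$, which can then be reduced modulo the next prime.

\begin{lemma}
\label{lemma:identity}
For every $m$ there are rounded products $\Pi_m^+$ and $\Pi_m^-$ of $m$ factors such that, for every matrix $A$,
\[
\Pi_m^+(A,\ldots,A)+\Pi_m^-(H-A,\ldots,H-A)=H.
\]
\end{lemma}

\begin{proof}
For $m=1$ take $\Pi_1^\pm(A)=A$. Let $m=pk$ with $p$ prime, and assume that $\Pi_k^\pm$ have been constructed. Put
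\[
r_p^+(z)=\begin{cases}0,& z\equiv0\pmod p,\\ 1,&\text{otherwise},\end{cases}
\qquad
r_p^-(z)=\begin{cases}1,& z\equiv1\pmod p,\\ 0,&\text{otherwise}.\end{cases}
\]
Both functions vanish at zero, and
\begin{equation}
\label{equation:rounding}
r_p^+(z)+r_p^-(z')=1\quad\text{whenever}\quad z+z'\equiv1\pmod p.
\end{equation}
Split the factors into $p$ consecutive groups of size $k$ and define
\[
\Pi_m^\pm(A_1,\ldots,A_m)=r_p^\pm\Bigl(\Pi_k^\pm(A_1,\ldots,A_k)*\dots*\Pi_k^\pm(A_{m-k+1},\ldots,A_m)\Bigr).
\]
Let $B=\Pi_k^+(A,\ldots,A)$, so that $\Pi_k^-(H-A,\ldots,H-A)=H-B$. The matrices $B$ and $H-B$ commute with respect to $*$, and the binomial formula gives
\[
B^{*p}+(H-B)^{*p}\equiv H^{*p}=H\pmod p.
\]
It remains to apply \eqref{equation:rounding} to every entry on or above the diagonal.
\end{proof}

\begin{example}
If $A$ and $B$ have entries $0$ and $1$, then
\[
(A*B)(0,N)=\sum_n A(0,n)\bigl(B(n,N)-B(n+1,N)\bigr)
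\]
is a signed count of the cuts at which $A$ equals $1$ on the left part while $B$ switches on the right part. For six factors one may take
\[
\Pi_6^+=r_3^+\bigl(r_2^+(A_1*A_2)*r_2^+(A_3*A_4)*r_2^+(A_5*A_6)\bigr).
\]
\end{example}

Next we show that a change in a rounded product is always witnessed by a partition. A \emph{chain from $a$ to $b$} for a list of matrices $C_1,\ldots,C_m$ is a sequence of indices $a=n_0\le n_1\le\dots\le n_m=b$ with $C_i(n_{i-1},n_i)\ne0$ for all $i$.

\begin{lemma}
\label{lemma:chain}
Let $\Pi$ be a rounded product. If the entry $(a,b)$ of $\Pi(A_1,\ldots,A_m)$ changes when the factor $A_j$ is replaced by $A_j'$, then there is a chain from $a$ to $b$ for the list
\[
A_1D,\ \ldots,\ A_{j-1}D,\quad A_j-A_j',\quad DA_{j+1},\ \ldots,\ DA_m.
\]
\end{lemma}

\begin{proof}
We use induction on the construction of $\Pi$ and prove two more statements about $R=\Pi(A_1,\ldots,A_m)$ at the same time:
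\begin{itemize}
\item if $(DR)(a,b)\ne0$ then there is a chain from $a$ to $b$ for $DA_1,\ldots,DA_m$;
\item if $(RD)(a,b)\ne0$ then there is a chain from $a$ to $b$ for $A_1D,\ldots,A_mD$.
\end{itemize}
All three statements are trivial for $\Pi(A)=A$. By \eqref{equation:differences}, the assumption in each of them says that two entries are different. Entries that are different after applying $r$ were different before, and this includes the entries out of range because $r(0)=0$. So the statements pass from $\Pi$ to $r(\Pi)$.

For the product $B*C$ of two rounded products we have
\begin{align*}
D(B*C)&=(DB)(DC), & B*C-B'*C&=(B-B')(DC),\\
(B*C)D&=(BD)(CD), & B*C-B*C'&=(BD)(C-C').
\end{align*}
If the entry $(a,b)$ of one of the right-hand sides is non-zero, then for some $n$ the entry $(a,n)$ of its first factor and the entry $(n,b)$ of its second factor are non-zero. The inductive assumption gives chains from $a$ to $n$ and from $n$ to $b$. Their concatenation is the required chain.
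\end{proof}

\section{Proof of Lemma \ref{lemma:deformation}}

We first choose the sign. For every $N$ let $K_N$ be the matrix with $K_N(a,b)=1$ if $a\le b$ and $g([a/N,b/N])\ge0$, and with zeros elsewhere. By Lemma~\ref{lemma:identity}, at least one of the matrices
\[
\Pi_m^+(K_N,\ldots,K_N),\qquad \Pi_m^-(H-K_N,\ldots,H-K_N)
\]
has a non-zero entry $(0,N)$. If this holds for the first matrix for infinitely many $N$, put $\epsilon=1$, $\Pi=\Pi_m^+$, and $K=K_N$. Otherwise put $\epsilon=-1$, $\Pi=\Pi_m^-$, and $K=H-K_N$. The sign depends only on $g$ and $m$, and for infinitely many $N$ we have
\begin{equation}
\label{equation:start}
\Pi(K,\ldots,K)(0,N)\ne0.
\end{equation}
In both cases, on and above the diagonal, $\epsilon g\ge0$ where $K=1$ and $\epsilon g\le0$ where $K=0$.

Now let the functions $\phi_i$ be given, and fix $\eta>0$. Choose $N$ satisfying \eqref{equation:start} and so large that every $\phi_i(I,t)$ changes by at most $\eta$ when one endpoint of $I$ moves by $1/N$, or when $t$ moves by $T/N$. Put $t_l=lT/N$. Say that a matrix $A$ with entries $0$ and $1$ \emph{fits} a function $h:\mathcal I\to\mathbb R$ if, for all $a\le b$,
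\[
A(a,b)=1\ \Rightarrow\ h([a/N,b/N])\ge-\eta,\qquad
A(a,b)=0\ \Rightarrow\ h([a/N,b/N])\le\eta.
\]

\begin{claim}
\label{claim:step}
There are $t\in[0,T]$, an index $j$, and matrices $A_1,\ldots,A_m,A_j'$ such that every $A_i$ fits $\phi_i(\cdot,t)$, the matrix $A_j'$ fits $\phi_j(\cdot,t)$, and the entry $(0,N)$ of $\Pi(A_1,\ldots,A_m)$ changes when $A_j$ is replaced by $A_j'$.
\end{claim}

\begin{proof}
Put $A_i^0=K$. For $l=1,\ldots,N$ let $A_i^l(a,b)=1$ if $a\le b$ and $\phi_i([a/N,b/N],t_l)\ge0$, and let the other entries be zero. For $0\le l<N$ both $A_i^l$ and $A_i^{l+1}$ fit $\phi_i(\cdot,t_l)$.

The entry $(0,N)$ of $\Pi(A_1^l,\ldots,A_m^l)$ is non-zero for $l=0$ by \eqref{equation:start}. It is zero for $l=N$, because all $A_i^N$ are zero. So it changes between some $l$ and $l+1$. Replace $A_i^l$ by $A_i^{l+1}$ for $i=1,\ldots,m$ in turn. One of these replacements changes the entry, and we take $t=t_l$.
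\end{proof}

Apply Lemma~\ref{lemma:chain} to these matrices. We obtain a chain $0=n_0\le\dots\le n_m=N$ and the partition $I_i=[n_{i-1}/N,n_i/N]$.

\begin{claim}
For all $i$ we have $|\phi_i(I_i,t)|\le2\eta$.
\end{claim}

\begin{proof}
For $i=j$, the matrices $A_j$ and $A_j'$ fit the same function and differ at $(n_{j-1},n_j)$. Hence $|\phi_j(I_j,t)|\le\eta$.

For $i<j$ we have $A_i(n_{i-1},n_i)\ne A_i(n_{i-1},n_i-1)$. If $n_{i-1}<n_i$, these entries describe $I_i$ and the segment obtained from it by moving its right endpoint by $1/N$. The function $\phi_i(\cdot,t)$ is at least $-\eta$ on one of these segments and at most $\eta$ on the other, and the two values differ by at most $\eta$. This gives the bound. If $n_{i-1}=n_i$, then the second entry is zero, so the first is $1$ and $\phi_i(I_i,t)\ge-\eta$. Also $\phi_i(I_i,t)\le0$, since $I_i$ is degenerate.

For $i>j$ the same argument applies to $A_i(n_{i-1},n_i)\ne A_i(n_{i-1}+1,n_i)$.
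\end{proof}

Since $\eta>0$ was arbitrary, the continuous function $\max_i|\phi_i(I_i(x),t)|$ has infimum zero on the compact set $\Delta\times[0,T]$. Therefore it vanishes somewhere, and Lemma~\ref{lemma:deformation} is proved.

\section{Proof of Theorem \ref{theorem:global}}
\label{section:global}

The implication $(ii)\Rightarrow(iii)$ follows by taking $g=f$ and $F_i(x)=f(I_i(x))/\alpha_i(x)$. We prove the other two.

\subsection{Prime powers}

In this subsection the coordinates on $\Delta$ are the lengths $s=(s_1,\ldots,s_m)$ of the parts, and $o$ is the center of $\Delta$. A continuous map $\Phi:\Delta\to\mathbb R^m$ is \emph{pseudo-equivariant} if $\Phi(\pi s)=\pi\Phi(s)$ whenever the permutation of coordinates $\pi$ preserves the order of the non-zero coordinates of $s$. This is a condition on $\partial\Delta$ only. We use the following result \cite[Theorem~4.1]{ak2021}: \emph{if $m$ is a prime power, then the image of every pseudo-equivariant map $\Delta\to\Delta$ contains $o$.}

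Suppose that $(ii)$ fails for $g$ and $F=(F_1,\ldots,F_m)$. As before, we may assume that $g$ is a valuation. Then the map $E(s)=(g(I_1),\ldots,g(I_m))$ is pseudo-equivariant. For $s\in\partial\Delta$, the vectors $F(s)$ and $E(s)$ have a common zero coordinate, and in another coordinate they have the same strict sign. So the segment between them misses the diagonal line of $\mathbb R^m$. By assumption, $F(\Delta)$ misses it as well. For $s\in\partial\Delta$ put
\[
\Psi(o+r(s-o))=
\begin{cases}
F(o+2r(s-o)), & 0\le r\le1/2,\\
(2-2r)F(s)+(2r-1)E(s), & 1/2\le r\le1.
\end{cases}
\]
This map is pseudo-equivariant and misses the diagonal. Project it orthogonally to the hyperplane with zero sum of coordinates, multiply by a small positive constant, and add $o$. The result is a pseudo-equivariant map $\Delta\to\Delta\setminus\{o\}$. Hence $m$ is not a prime power, which proves $(i)\Rightarrow(ii)$.

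\subsection{The valuation for other \texorpdfstring{$m$}{m}}

From now on $m$ is not a prime power, so $m\ge6$. We disprove $(iii)$ with a valuation that is negative only on several small rectangles in $\mathcal I$.

Let $\delta>0$ be small. Around a point $c$ we use the \emph{central} interval $J(c)=(c-2\delta,c+2\delta)\cap[0,1]$ and three non-central intervals, called \emph{left}, \emph{right}, and \emph{wide}:
\[
(c-3\delta,c+\delta),\qquad (c-\delta,c+3\delta),\qquad (c-3\delta,c+3\delta).
\]
The \emph{ends} of an interval are its boundary points relative to $[0,1]$. In particular, $J(0)$ has only a right end and $J(1)$ has only a left end. Put $a=1/3$ and $b=2/3$.

\begin{definition}
A \emph{track} with $k$ links, $3\le k\le m$, consists of \emph{stations}
\[
0=c_0<c_1<\dots<c_{k-1}<c_k=1,\qquad c_1=a,\quad c_{k-1}=b,
\]
and rectangles $L_j\times M_j\subset\mathcal I$, $j=1,\ldots,k$. Here $L_j$ is one of the four intervals around $c_{j-1}$, and $M_j$ is one of the four intervals around $c_j$. The intervals $L_2,\ldots,L_{k-1}$ and $M_{k-1}$ are non-central, and all the others are central. The \emph{weight} of the track is
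\[
w=\lambda_1\cdots\lambda_{k-1},\qquad \lambda_j=\mathbf 1_{L_{j+1}}(\sup M_j)-\mathbf 1_{L_{j+1}}(\inf M_j).
\]
\end{definition}

Exactly one of $M_j$ and $L_{j+1}$ is non-central. If it is wide then $\lambda_j=0$, and the other two choices give the two values $\lambda_j=\pm1$.

We take a finite non-empty family of tracks, to be specified in Claim~\ref{claim:tracks}. They share the stations $0,a,b,1$ and the rectangles $J(0)\times J(a)$ and $J(b)\times J(1)$. We require that they share no other stations and that at most one of them has three links. Then every pair of stations carries at most one rectangle. We choose $\delta$ last, so that distinct stations are at least $8\delta$ apart.

Let $V$ be the union of the rectangles, let $Z$ be its boundary relative to $\mathcal I$, and let $\rho=\delta/(2m)$. With distances in the maximum norm, define the valuation
\[
f([u,v])=\pm\min\{\rho,\ v-u,\ \dist((u,v),Z)\},
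\]
where the sign is minus on $V$ and plus elsewhere. We return to the coordinates $x_1,\ldots,x_{m-1}$ on $\Delta$ and consider the open subsets of $\mathbb R^{m-1}$
\[
P=\{x\in\Delta \mid f(I_i)>0\text{ for all }i\},\qquad Q=\{x\in\Delta\mid f(I_i)<0\text{ for all }i\}.
\]

In a partition from $Q$ the parts lie in consecutive rectangles of one track. Hence $Q$ is the disjoint union of the boxes $\prod_{j=1}^{m-1}(M_j\cap L_{j+1})$ over the tracks with $m$ links.

A partition belongs to $P$ exactly when its parts are non-degenerate and lie outside the closure $\overline V$. In particular $x_1\notin\overline{J(a)}$ and $x_{m-1}\notin\overline{J(b)}$. So $P$ splits into four open \emph{chambers} $P_{\sigma\tau}$, where $\sigma=\sgn(x_1-a)$ and $\tau=\sgn(x_{m-1}-b)$.

\begin{claim}
\label{claim:connected}
Every chamber is connected.
\end{claim}

\begin{proof}
Let $W$ be the closed $3\delta$-neighborhood of the set of stations. Take a point of a chamber and perturb it so that none of the cuts $x_1,\ldots,x_{m-1}$ is a station. In every gap between consecutive stations, contract the cuts homothetically towards the midpoint of the gap until they all leave $W$. The cuts remain distinct. Every $\overline{L_j}$ and $\overline{M_j}$ is an interval in $W$ containing a station, so no cut enters such an interval during this motion. Hence no part enters $\overline V$, and we stay in the chamber.

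Now let $x$ and $x'$ be two points of one chamber with no cuts in $W$. Move $x_i$ up to $\max(x_i,x_i')$, for $i=m-1,\ldots,1$ in turn. The cuts remain distinct, and at any moment at most one of them is in $W$. Thus $I_2,\ldots,I_{m-1}$ stay outside $\overline V$. So does $I_1$, because $x_1$ and $x_1'$ are on the same side of $\overline{J(a)}$, and similarly $I_m$. In the same way we connect $x'$ to the same partition.
\end{proof}

\subsection{Counting the zeros}

Define a map $G:P\cup Q\to\mathbb R^{m-1}$ by
\[
G_i(x)=\log\frac{2|f(I_i)|}{|f(I_m)|},\quad i=1,\ldots,m-1.
\]
Let $X$ consist of $0$ and the ends of all the intervals $M_j$ of all the tracks. A \emph{walk} is a sequence of $m-1$ steps in $X$ that starts at $0$ and finishes outside $J(b)$. A step from $z$ is either a \emph{rest} at $z$, or a \emph{jump} to an end of $M$, where $L\times M$ is one of the rectangles and $z\in L$. A jump to a left end has sign $-1$, and all other steps have sign $+1$. The sign of a walk is the product of the signs of its steps.

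\begin{claim}
\label{claim:zeros}
There is no partition with $f(I_1)=\dots=f(I_m)=0$. The map $G$ has finitely many zeros, all non-degenerate. Its zeros in $P$ correspond bijectively to the walks, and the local degree at a zero is the sign of the walk. The local degrees in the box of $Q$ given by a track of weight $w$ sum to $(-1)^{m-1}w$.
\end{claim}

\begin{proof}
Every point of $X$ is at distance at least $\delta$ from $1$ and from the ends of all the intervals $L_j$. Therefore, if $u$ is within $\delta/2$ of $X$, then
\begin{equation}
\label{equation:local}
|f([u,v])|=\min\bigl\{\rho,\ v-u,\ \min_e|v-e|\bigr\},
\end{equation}
where $e$ runs over the ends of $M$ for the rectangles $L\times M$ with $u\in L$. These points $e$ are at least $2\delta$ away from each other, from $u$, and from $1$.

Suppose that $|f(I_i)|\le\rho/2$ for all $i<m$. This holds at every zero of $G$, since $|f|\le\rho$. By \eqref{equation:local} and induction on $i$, the cut $x_i$ is within $i\rho/2\le\delta/4$ of $X$ for every $i<m$. Then \eqref{equation:local} gives $|f(I_m)|=\rho$ at $x$ and near $x$. This proves the first assertion, and shows that the zeros of $G$ are the solutions of
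\[
|f(I_1)|=\dots=|f(I_{m-1})|=\rho/2
\]
in $P\cup Q$. At such a point the Jacobian matrix of $G$ is triangular, and the local degree is the product of the numbers $\partial|f(I_i)|/\partial x_i=\pm1$.

We solve the equations one after another. The equation $f(I_i)=\rho/2$ means that either $x_i=x_{i-1}+\rho/2$, or $x_i$ lies outside $M$ at distance $\rho/2$ from one of its ends, for a rectangle $L\times M$ with $x_{i-1}\in L$. These are the rests and the jumps, and the derivative is the sign of the step. The condition $f(I_m)>0$ means that the walk finishes outside $J(b)$.

In a box of $Q$, the cut $x_j$ must lie inside $M_j$ at distance $\rho/2$ from an end that belongs to $L_{j+1}$. The derivative is $+1$ at the left end and $-1$ at the right end. So the sum of the local degrees is $\prod_{j=1}^{m-1}(-\lambda_j)$.
\end{proof}

A walk has $\sigma=+$ exactly when its first step is the jump to the right end of $J(a)$, and it has $\tau=+$ exactly when it finishes to the right of $b$. In particular, the signed number of walks in a chamber does not depend on $\delta$.

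\begin{claim}
\label{claim:tracks}
The tracks can be chosen so that the local degrees of $G$ sum to zero in every chamber of $P$ and in every box of $Q$.
\end{claim}

\begin{proof}
We first find the signed number of all the walks. The walk with no jumps contributes $1$. The walks whose last jump arrives near a station other than $b$ and $1$ cancel in pairs, by changing the end chosen in the last jump.

Every other walk follows one track, say with $k$ links, and its $(k-1)$st jump arrives at an end of $M_{k-1}$. The choices in the first $k-2$ jumps contribute the factor $\lambda_1\cdots\lambda_{k-2}$. If the end of $M_{k-1}$ is outside $J(b)$, which contributes $-\lambda_{k-1}$, then no further jump is possible. If it is inside $J(b)$, which contributes $\lambda_{k-1}$, then exactly one more jump must follow, to the left end of $J(1)$. Taking into account the moments of the jumps, the track contributes
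\[
-w\binom{m-1}{k-1}-w\binom{m-1}{k}=-w\binom mk.
\]
So the signed number of all the walks is
\begin{equation}
\label{equation:total}
1-\sum_{\text{tracks}}w\binom mk.
\end{equation}

There are integers $e_3,\ldots,e_{m-1}$ with $|e_3|\le1$ and $\sum_k e_k\binom mk=1$. Indeed, for $m=6$ we have $-20+15+6=1$. For $m>6$ we can take $e_3=0$. By symmetry, the coefficients $\binom mk$ with $4\le k\le m-1$ include all those with $1\le k\le m-1$. These have no common prime divisor $p$: if $q$ is the largest power of $p$ dividing $m$, then $q<m$ and $p\nmid\binom mq$ by Lucas's theorem. Take $|e_k|$ tracks with $k$ links and weight $\sgn e_k$. Then \eqref{equation:total} is zero.

It remains to move degrees between the chambers. Add a track with $m$ links in which $\lambda=\lambda_2\cdots\lambda_{m-2}$ is $1$ or $-1$, as we wish. The new walks that do not reach the station $b$ cancel in pairs as above. Both walks of a pair lie in the same chamber, since they have the same first step and finish to the left of $b$. The new walks that reach $b$ jump at every step. They contribute $\sigma\tau\lambda$ to $P_{\sigma\tau}$ if the end of $J(a)$ on the side $\sigma$ lies in $L_2$ and the end of $M_{m-1}$ on the side $\tau$ lies outside $J(b)$. Otherwise they contribute nothing to $P_{\sigma\tau}$.

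Thus, with $L_2$ wide and $M_{m-1}$ left or right, we move one unit of degree in either direction between $P_{-\tau}$ and $P_{+\tau}$, for a chosen $\tau$. With $M_{m-1}$ wide and $L_2$ left or right, we do the same between $P_{\sigma-}$ and $P_{\sigma+}$, for a chosen $\sigma$. Since the total is zero, finitely many such tracks make the sum zero in each chamber. These are the only tracks with $m$ links. Each has a wide interval and hence weight zero, so by Claim~\ref{claim:zeros} the sum is also zero in every box of $Q$.
\end{proof}

\subsection{Removing the zeros}

Let $\Omega$ be a chamber of $P$ or a box of $Q$. It is a connected open subset of $\mathbb R^{m-1}$, so the finitely many zeros of $G$ in $\Omega$ lie in the interior of a smoothly embedded closed ball in $\Omega$. By Claim~\ref{claim:tracks}, the map $G/|G|$ has degree zero on the boundary of this ball. By Hopf's theorem \cite[\S7]{milnor1965}, a map of degree zero between spheres of equal dimension is null-homotopic. Hence $G$ can be changed inside the ball so that it has no zeros there.

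Doing this for every $\Omega$, we obtain a continuous nowhere zero map $G':P\cup Q\to\mathbb R^{m-1}$ that equals $G$ outside a compact subset of $P\cup Q$. Put $\alpha_m\equiv1$ and, for $i<m$,
\[
\alpha_i=\tfrac12\exp(G_i-G_i')\ \text{ on } P\cup Q,\qquad \alpha_i=\tfrac12\ \text{ elsewhere}.
\]
These are continuous positive functions on $\Delta$.

Suppose that $f(I_i(x))=y\alpha_i(x)$ for all $i$. By Claim~\ref{claim:zeros} we have $y\ne0$, so $x\in P\cup Q$. Then
\[
G_i(x)=\log(2\alpha_i(x))=G_i(x)-G_i'(x)
\]
for all $i<m$. This means that $G'(x)=0$, which is impossible. So $(iii)$ fails, and Theorem~\ref{theorem:global} is proved.

\end{document}
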